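# Converse theorems and a sharp Stieltjes criterion for Cauchy biorthogonal polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Gekhtman and Szmigielski proved that biorthogonal polynomials for a totally positive kernel have simple positive zeros. For the kernel $1/(x+y)$ they proved that the recurrence matrices are oscillatory. We turn both results into exact characterizations. We then give a necessary and sufficient condition for the Cauchy bimoments to determine the measures, under a hypothesis on the supports that we show cannot be dropped. The same condition decides whether the zeros fill the supports and whether the Hermite–Padé approximants converge. As a consequence, the exponent $1/(2n)$ in the known Carleman condition improves to $1/(3n)$, and this is sharp.

## 1. Introduction

Let $K$ be a totally positive kernel on $(0,\infty)^2$, so that $\det[K(x_i,y_j)]>0$ for increasing $x_i$ and $y_j$. Call two positive measures $\alpha,\beta$ on $(0,\infty)$ *admissible* if they have infinite supports and
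$$\langle f,g\rangle=\iint f(x)g(y)K(x,y)\,d\alpha(x)\,d\beta(y)$$
converges for all polynomials. The biorthogonal polynomials $p_n,q_n$ have degree $n$ and positive leading coefficients, and satisfy $\langle p_n,q_k\rangle=\delta_{nk}$. Their recurrence matrices are defined by $xp_n=\sum_kX_{nk}p_k$ and $yq_n=\sum_kY_{nk}q_k$.

### 1.1 Known results

**Zeros.** Bertola, Gekhtman and Szmigielski [BGS, Theorem 2.5] proved that the zeros of $p_n,q_n$ are simple and positive. For $K=1/(x+y)$ they proved that $X+Y^T$ has rank one, that the leading truncations of $X,Y$ are oscillatory, and hence that consecutive polynomials interlace [BGS, §3]. Interlacing for general $K$ follows from an argument of Kershaw [K]; see [DGK] for the two-matrix model. We do not claim it as new.

**Converses.** For ordinary orthogonal polynomials there are the theorems of Favard, Stieltjes [St] and Wendroff [W]. For finitely supported measures, Lundmark and Szmigielski [LS1, LS2] solved inverse problems for discrete cubic strings that involve Cauchy bimoments. Favard theorems for banded matrices with positive bidiagonal factorization give multiple orthogonality [BFM]. The matrices $X,Y$ are not banded.

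**Convergence.** The best result I know on convergence of the Hermite–Padé approximants of [BGS, §5] is due to López Lagomasino, Medina Peralta and Szmigielski [LMS, Theorem 1.6]. In our setting it says that the approximants with denominator $p_n$ converge if the moments $\alpha_n$ of $\alpha$ satisfy $\sum\alpha_n^{-1/(2n)}=\infty$, or if $\operatorname{supp}\beta$ is bounded and $0$ is not in both supports. The extension to other multi-indices in [GLM] uses the same hypotheses.

### 1.2 New results

**Theorem 1 (all possible zeros).** Let $K$ be any continuous totally positive kernel and let $n\ge2$. Let $f_{n-1},f_n,g_{n-1},g_n$ be real monic polynomials of the indicated degrees. They are the monic multiples of $p_{n-1},p_n,q_{n-1},q_n$ for some admissible pair if and only if the zeros of $f_{n-1},f_n$ are positive, simple and strictly interlacing, and the same holds for $g_{n-1},g_n$.

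For $K=1/(x+y)$, these four polynomials determine all the monic biorthogonal polynomials of lower degree.

The remaining results concern the Cauchy kernel. A *Cauchy triple* $(\mu,\alpha,\beta)$ consists of positive measures with finite moments, $\mu$ on $[0,\infty)^2$ and $\alpha,\beta$ on $[0,\infty)$, such that $\alpha,\beta$ have infinite supports and $(x+y)\mu=\alpha\otimes\beta$. Thus
$$\mu=\frac{\alpha\otimes\beta}{x+y}+\kappa\,\delta_{(0,0)},\qquad \kappa\ge0,\qquad \alpha(\{0\})\beta(\{0\})=0 .$$
In [BGS] there are no atoms at the origin. They must be allowed in a converse, because a compactly supported $\mu$ is determined by its moments.

*Moment data* are real numbers $I_{ij},\alpha_i,\beta_j$ $(i,j\ge0)$ with $\alpha_0>0$ and $I_{i+1,j}+I_{i,j+1}=\alpha_i\beta_j$. They define a bilinear form $\langle x^i,y^j\rangle=I_{ij}$ and functionals $\alpha(x^i)=\alpha_i$, $\beta(y^j)=\beta_j$ satisfying
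$$\langle xf,g\rangle+\langle f,yg\rangle=\alpha(f)\beta(g).\tag{1}$$
A *solution* is a Cauchy triple with these moments. A triple is *determinate* if it is the only solution for its moment data. Put
$$D_n=\det[I_{ij}]_{i,j<n},\qquad D_n'=\det[I_{i+1,j}]_{i,j<n},\qquad D_n''=\det[I_{i,j+1}]_{i,j<n},$$
$$H_n=\det[I_{i+1,0},\dots,I_{i+1,n-1},\alpha_i]_{i=0}^n .$$

*Parameters* are arbitrary sequences $m_n,a_n,b_n>0$ and $\theta_n\in(0,1)$, $n\ge0$. Put $c_n=\theta_na_nb_n$ and $c_n^*=(1-\theta_n)a_nb_n$. Starting from $P_0=Q_0=1$, define
$$\begin{aligned}
U_n&=\sum_{k\le n}m_kP_k,& E_n&=a_n\sum_{k<n}b_kU_k+c_nU_n,& P_{n+1}&=P_n-xE_n,\\
V_n&=\sum_{k\le n}m_kQ_k,& F_n&=b_n\sum_{k<n}a_kV_k+c_n^*V_n,& Q_{n+1}&=Q_n-yF_n .
\end{aligned}\tag{2}$$
The six polynomials with index $n$ have degree $n$ and leading coefficient of sign $(-1)^n$. We may therefore define a form and two functionals by
$$\langle P_n,Q_k\rangle=\delta_{nk}/m_n,\qquad \alpha(E_n)=a_n,\qquad \beta(F_n)=b_n.\tag{3}$$

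**Theorem 2 (existence).** For moment data the following are equivalent.

- (a) There is a solution.
- (b) $D_n$, $D_n'$, $D_n''$ and $(-1)^nH_n$ are positive for all $n$.
- (c) All $D_n$ are positive, and all leading truncations of $X$ and $Y$ are oscillatory.
- (d) The data are given by (2) and (3) for some parameters.

The parameters are unique, $m_n=p_n(0)q_n(0)$, and every choice of parameters occurs. In particular, two lower Hessenberg matrices $X,Y$ with positive superdiagonals are recurrence matrices of a Cauchy triple if and only if their leading truncations are oscillatory and $X+Y^T$ has rank one.

Call a set $S\subset[0,\infty)$ *thin* if $\sum_{x\in S}\sqrt x/(1+x)<\infty$, and *thick* otherwise. Every set with an accumulation point in $(0,\infty)$ is thick, and so is $\mathbb N$.

The Hermite–Padé approximants of [BGS, §5] are
$$\frac1{p_N(z)}\int\frac{p_N(z)-p_N(x)}{z-x}\,d\nu,\qquad \nu=\alpha,\ \mu,\tag{4}$$
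and their two analogues for $q_N$. They approximate the Markov functions $\int d\nu/(z-x)$ and their analogues.

**Theorem 3 (uniqueness).** For a Cauchy triple with $\operatorname{supp}\alpha$ and $\operatorname{supp}\beta$ thick, the following are equivalent.

- (i) The triple is determinate.
- (ii) $\sum_n(m_n+a_n+b_n)=\infty$.
- (iii) The four approximants converge to their Markov functions, locally uniformly on $\mathbb C\setminus[0,\infty)$.
- (iv) The distance from each point of $\operatorname{supp}\alpha$ to the zero set of $p_N$ tends to $0$, and likewise for $\beta$ and $q_N$.

If $\kappa=0$, they are also equivalent to

- (v) $\sum_np_n(0)q_n(0)=\infty$.

If they fail, $p_N/p_N(0)$ and $q_N/q_N(0)$ converge to entire functions of order at most $1/3$.

**Theorem 4 (the sharp Carleman condition).**

1. If a Cauchy triple satisfies $\sum\alpha_n^{-1/(3n)}=\infty$ or $\sum\beta_n^{-1/(3n)}=\infty$, then (ii) holds. For thick supports, (i)–(iv) therefore all hold.
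2. Let $\kappa=0$ and $d\alpha=d\beta=x^se^{-x^\gamma}dx$, where $s>-1/2$ and $\gamma>0$. Then (i)–(v) hold if and only if $\gamma\ge1/3$.
3. Let $\alpha$ be any measure with finite moments, infinite thin support and $\int d\alpha/x<\infty$. Let $\kappa=0$ and $d\beta=e^{-y^\gamma}dy$ with $1/3\le\gamma<1/2$. Then the condition in part 1 holds, but the triple is indeterminate.

For the weights in part 2, the theorem of [LMS] requires $\gamma\ge1/2$. That theorem also covers thin supports and longer Nikishin systems, for which we claim no improvement.

**Tools.** We use the following facts from [GK], where $J=\operatorname{diag}(1,-1,1,\dots)$. A nonsingular totally nonnegative matrix with positive sub- and superdiagonals is oscillatory. An oscillatory matrix has positive diagonal entries and simple positive eigenvalues. If $A$ is nonsingular and totally nonnegative, or oscillatory, then so is $JA^{-1}J$.

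The $3\times3$ transfer matrices of §4 and their duality are modelled on [LS1, LS2]. The main new step is the estimate in Step 2 of §5.

## 2. Proof of Theorem 2

Write $\Delta$ for the Vandermonde determinant. Andréief's identity, applied as in [BGS, Theorem 2.1], gives
$$D_n=\iint_{\substack{x_1<\dots<x_n\\y_1<\dots<y_n}}\Delta(x)\Delta(y)\det[K(x_i,y_j)]\,d\alpha^n\,d\beta^n\tag{5}$$
for the form with kernel $K$. This is positive whenever both supports have at least $n$ points.

### (a) implies (b)

If $\kappa=0$, then $D_n>0$ by (5) and Cauchy's determinant formula. The atom changes only $I_{00}$, and so adds $\kappa D_{n-1}(xy\mu)\ge0$ to $D_n$. Applying this to the triples $(x\mu,x\alpha,\beta)$ and $(y\mu,\alpha,y\beta)$ gives $D_n',D_n''>0$.

The determinant $H_n$ does not involve $\kappa$. Andréief's identity gives
$$H_n=\iint_{\substack{x_0<\dots<x_n\\y_1<\dots<y_n}}\Delta(x)\Delta(y)\det\Big[\frac{x_i}{x_i+y_1},\dots,\frac{x_i}{x_i+y_n},1\Big]_{i=0}^n d\alpha^{n+1}d\beta^n .$$
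Subtract the last column from the others and use Cauchy's formula with one $y$ sent to infinity. The inner determinant equals
$$(-1)^n\,y_1\cdots y_n\,\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)}.$$
Hence $(-1)^nH_n>0$.

### The recurrence

**Lemma 5.** Suppose that moment data satisfy $D_n>0$, $(-1)^np_n(0)>0$ and $(-1)^nq_n(0)>0$ for all $n$. Define
$$P_n=\frac{p_n}{p_n(0)},\quad Q_n=\frac{q_n}{q_n(0)},\quad E_n=\frac{P_n-P_{n+1}}x,\quad F_n=\frac{Q_n-Q_{n+1}}y,$$
$$m_n=p_n(0)q_n(0),\quad a_n=\alpha(E_n),\quad b_n=\beta(F_n),\quad c_n=\langle E_n,Q_n\rangle,\quad c_n^*=\langle P_n,F_n\rangle .$$
Then $m_n,c_n,c_n^*>0$, $c_n+c_n^*=a_nb_n$, and (2), (3) hold.

*Proof.* The polynomials $P_n,Q_n,E_n,F_n$ have degree $n$ and leading sign $(-1)^n$. This gives the positivity statements, and (3) is immediate. With $U_n,V_n$ as in (2), biorthogonality gives
$$\langle U_n,yF_k\rangle=\langle xE_n,V_k\rangle=\delta_{nk}.\tag{6}$$
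Thus $E_n=\sum_{k\le n}\langle E_n,yF_k\rangle U_k$. The coefficient with $k=n$ is $c_n$. For $k<n$ we have $\langle xE_n,F_k\rangle=\langle P_n-P_{n+1},F_k\rangle=0$, so the coefficient is $a_nb_k$ by (1). The formula for $F_n$ is symmetric. Finally, (1) applied to $E_n,F_n$ gives $c_n+c_n^*=a_nb_n$. ∎

Conversely, take arbitrary parameters. Then (2) and (3) imply (6). For $k<n$, $k=n$ and $k>n$ respectively, we get
$$\langle E_n,yF_k\rangle=a_nb_k,\ c_n,\ 0,\qquad \langle xE_n,F_k\rangle=0,\ c_n^*,\ a_nb_k .$$
So (1) holds on a basis, and $\alpha_0=a_0/(c_0m_0)>0$. Every choice of parameters therefore defines moment data. These data have all $D_n>0$, and Lemma 5 recovers the parameters from them.

### (b) implies (d)

The monic multiples of $p_n$ and $q_n$ take the values $(-1)^nD_n'/D_n$ and $(-1)^nD_n''/D_n$ at $0$, so Lemma 5 applies. Since $\langle xE_n,y^j\rangle=0$ for $j<n$, Cramer's rule shows that $\alpha(E_n)$ is the leading coefficient of $E_n$ times $H_n/D_n'$. Hence $a_n>0$, and $b_n=(c_n+c_n^*)/a_n>0$.

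### (c) implies (d)

Let $X_n$ be the leading $n\times n$ truncation. The monic multiple of $p_n$ is $\det(x-X_n)$, and similarly for $q_n$, so Lemma 5 applies. Since $a_nb_n>0$, it suffices to prove $b_n\ge0$.

Put $s_n=1-\sum_{k<n}a_k\beta(V_k)$. Applying $\beta$ to the formula for $F_n$ gives $\beta(V_n)=b_ns_n/c_n^*$, and therefore $s_{n+1}=-s_nc_n/c_n^*$. Thus $b_n$ has the sign of $(-1)^n\beta(V_n)$.

By (1), $X+Y^T=\pi\eta^T$ with $\pi_n=\alpha(p_n)$ and $\eta_n=\beta(q_n)$. From $\pi_0>0$, $\pi_n\eta_n>0$ and $\pi_n\eta_{n+1}>0$ we get $\pi_n>0$ for all $n$.

Let $Z$ be the submatrix of $X$ with rows $0,\dots,n-1,n+2$ and columns $0,\dots,n$. Its last row is $\pi_{n+2}(\eta_0,\dots,\eta_n)$, because $Y$ is Hessenberg. Since $V_n=\sum_{k\le n}p_k(0)q_k$,
$$Z\,(p_0(0),\dots,p_n(0))^T=(0,\dots,0,\pi_{n+2}\beta(V_n))^T .$$
Cramer's rule gives $p_n(0)\det Z=\pi_{n+2}\beta(V_n)\det X_n$. As $\det Z\ge0$, we obtain $(-1)^n\beta(V_n)\ge0$.

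### (d) implies (c)

Work with $N\times N$ matrices. Let $S$ be the lower triangular matrix of ones. Let $B$ be lower bidiagonal with $B_{kk}=\theta_k$ and $B_{k+1,k}=1-\theta_k$. Put
$$L=\operatorname{diag}(a)\,SB\operatorname{diag}(b),\qquad G=S^TLS\operatorname{diag}(m).$$
Then $L_{nn}=c_n$ and $L_{nk}=a_nb_k$ for $k<n$. For $\mathbf P=(P_0,\dots,P_{N-1})^T$, equation (2) gives
$$\mathbf P-P_N\,(1,\dots,1)^T=xG\mathbf P .$$
The matrix $G$ is a product of nonsingular totally nonnegative matrices and has positive entries, so it is oscillatory.

Let $\mathcal X$ be the recurrence matrix of the polynomials $(-1)^nP_n$. The last identity shows that its truncation is $JG^{-1}J$, which is oscillatory. The matrix $X$ is conjugate to $\mathcal X$ by a positive diagonal matrix, and $Y$ is treated symmetrically. This proves (c). In particular, $P_N$ and $Q_N$ have simple positive zeros.

We record a bound for §6. The matrix $JS^{-1}J$ has ones on its diagonal and subdiagonal and zeros elsewhere. The matrix $JL^{-1}J$ is nonnegative and lower triangular, with diagonal entries $1/c_k$. Hence
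$$\mathcal X\ge0\ \text{entrywise},\qquad \mathcal X_{k,k+1}=\frac1{m_kc_k},\qquad \mathcal X_{k+1,k}\ge\frac1{m_{k+1}c_k}.\tag{7}$$

### (d) implies (a)

Let $x_1<\dots<x_N$ and $y_1<\dots<y_N$ be the zeros of $P_N$ and $Q_N$, with Lagrange bases $\ell_i$ and $\ell_j^*$. Put $A_i=\alpha(\ell_i)$ and $B_j=\beta(\ell_j^*)$. Since $(x-x_i)\ell_i$ is a multiple of $P_N$ and $(y-y_j)\ell_j^*$ is a multiple of $Q_N$, equation (1) gives
$$\langle\ell_i,\ell_j^*\rangle=\frac{A_iB_j}{x_i+y_j}.\tag{8}$$

We claim that $A_i,B_j>0$. The matrix (8) is nonsingular, so none of them vanishes. They depend continuously on the parameters of index less than $N$, which range over a connected set. It therefore suffices to check one example.

Let $\alpha=\beta$ be the sum of the uniform probability measures on $[i,i+\varepsilon]$, $i=1,\dots,N$. This pair has parameters, because (a) implies (d). As $\varepsilon\to0$, the determinant $D_N$ has a positive limit by (5), so the monic multiple of $P_N$ tends to $\prod(x-i)$. Thus $A_i,B_j\to1$, which proves the claim.

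Define the positive measures
$$\alpha^{(N)}=\sum_i A_i\delta_{x_i},\qquad \beta^{(N)}=\sum_j B_j\delta_{y_j},\qquad \mu^{(N)}=\frac{\alpha^{(N)}\otimes\beta^{(N)}}{x+y}.\tag{9}$$
By (8) they have the moments $\alpha_i,\beta_j,I_{ij}$ for $i,j<N$. The three sequences are therefore tight, and every monomial is uniformly integrable. So every subsequence has a further subsequence converging weakly to positive measures $(\mu,\alpha,\beta)$ with all the prescribed moments.

The relation $(x+y)\mu=\alpha\otimes\beta$ passes to the limit. If $\operatorname{supp}\alpha$ were finite, a nonzero polynomial vanishing on it and at $0$ would be orthogonal to every polynomial, contrary to (3). The same applies to $\beta$. Hence **every weak limit point of (9) is a solution**.

For the last assertion of Theorem 2, necessity is now clear. For sufficiency, write $X+Y^T=\pi\eta^T$ with $\pi_0>0$, and generate $p_n,q_n$ from $X,Y$ with $p_0=q_0=1$. Setting $\langle p_n,q_k\rangle=\delta_{nk}$, $\alpha(p_n)=\pi_n$ and $\beta(q_n)=\eta_n$ gives moment data satisfying (c). ∎

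## 3. Proof of Theorem 1

In this section $p_n,q_n$ are monic.

**Necessity** (known; compare [K]). A nonzero real polynomial $f$ with $\langle f,y^j\rangle=0$ for $j<k$ has at least $k$ sign changes in $(0,\infty)$. Otherwise $f=wg$ for polynomials $w,g$ with $w\ge0$ on $(0,\infty)$ and $\deg g<k$. This contradicts $D_k>0$ for the pair $(w\alpha,\beta)$.

So $p_n$ has $n$ simple positive zeros. Every nonzero real combination of $p_{n-1}$ and $p_n$ has at least $n-1$ sign changes, and hence no multiple real zero. The Wronskian $p_n'p_{n-1}-p_np_{n-1}'$ is therefore positive on $\mathbb R$, which gives strict interlacing. The same holds for $q_{n-1},q_n$.

**Sufficiency.** Let $\mathcal Z\subset\mathbb R^{4n-2}$ be the open set of quadruples satisfying the condition. Let $\Omega$ be the set of pairs of probability measures $\sum A_i\delta_{x_i}$, $\sum B_j\delta_{y_j}$, each with exactly $n$ atoms in $(0,\infty)$, listed in increasing order. This too is an open subset of $\mathbb R^{4n-2}$. By (5), each such pair has monic biorthogonal polynomials through degree $n$. This defines a continuous map $\Phi_0=(p_{n-1},p_n,q_{n-1},q_n)$ on $\Omega$.

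We show that $\Phi_0$ is a bijection onto $\mathcal Z$. Clearly $p_n=\prod(x-x_i)$ and $q_n=\prod(y-y_j)$. The other two polynomials are encoded by
$$r_i=\frac{p_{n-1}(x_i)}{p_n'(x_i)},\qquad s_j=\frac{q_{n-1}(y_j)}{q_n'(y_j)},\qquad \sum r_i=\sum s_j=1 .$$
Strict interlacing means that all $r_i,s_j$ are positive.

Put $C=[K(x_i,y_j)]$ and $h=D_n/D_{n-1}$. Pairing $p_{n-1}$ with the Lagrange basis at the $y_j$ gives
$$\sum_ip_{n-1}(x_i)A_iC_{ij}B_j=\frac h{q_n'(y_j)}.$$
Solving this system and its counterpart for $q_{n-1}$ yields
$$r_i=h\sum_ju_iW_{ij}v_j,\qquad s_j=h\sum_iu_iW_{ij}v_j,$$
where
$$u_i=\frac1{A_i|p_n'(x_i)|},\qquad v_j=\frac1{B_j|q_n'(y_j)|},\qquad W_{ij}=(-1)^{i+j}(C^{-1})_{ji}>0 .$$
In particular $\Phi_0(\Omega)\subset\mathcal Z$.

Sinkhorn's theorem [Si] says that a matrix with positive entries can be scaled by positive diagonal matrices to have any prescribed positive row and column sums with equal totals. The two diagonal matrices are unique up to scalar factors. So any positive probability vectors $r,s$ arise from exactly one pair of probability vectors $A,B$; the overall scalar is automatically correct because $\sum r_i=1$. Thus $\Phi_0:\Omega\to\mathcal Z$ is bijective. By invariance of domain it is a homeomorphism.

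Now spread each atom $t$ uniformly over $[t,t+\varepsilon]$. This gives admissible measures, and a map $\Phi_\varepsilon$ that is jointly continuous on $[0,1]\times\Omega$. Fix $\zeta_0\in\mathcal Z$ and a closed ball in $\mathcal Z$ centred at $\zeta_0$. For small $\varepsilon>0$ the map
$$\zeta\mapsto\zeta_0+\zeta-\Phi_\varepsilon(\Phi_0^{-1}(\zeta))$$
sends the ball into itself. Brouwer's theorem gives a fixed point, so $\zeta_0$ lies in the image of $\Phi_\varepsilon$.

Finally, let $K=1/(x+y)$. The pair $(\alpha^{(n)},\beta^{(n)})$ of (9) has the same monic biorthogonal polynomials as $(\alpha,\beta)$ through degree $n$. After normalization it equals $\Phi_0^{-1}(p_{n-1},p_n,q_{n-1},q_n)$. The quadruple therefore determines all the earlier polynomials. ∎

## 4. Transfer matrices

Fix moment data with a solution. Let $e_{ij}$ be the $3\times3$ matrix units, with indices modulo $3$, and put
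$$\begin{aligned}
T_n(z)&=(1+zm_ne_{31})(1+b_ne_{12}+a_ne_{23}+c_ne_{13})\\
&=(1+zm_ne_{31})\,(1+(1-\theta_n)a_ne_{23})\,(1+b_ne_{12})\,(1+\theta_na_ne_{23}).
\end{aligned}$$
Write the successive elementary factors of $T_0T_1\cdots$ as $1+t_k\zeta_{i_k}e_{i_k,i_k+1}$, $k\ge1$, where $\zeta_1=\zeta_2=1$ and $\zeta_3=z$. We call $i_k$ the *colour* of step $k$. Note that $\sum t_k=\sum(m_n+a_n+b_n)$.

With products taken from left to right, put
$$M_k=\prod_{l\le k}(1+t_l\zeta_{i_l}e_{i_l,i_l+1}),\qquad \widetilde M_k=\prod_{l\le k}(1+t_l\zeta_{i_l}e_{i_l+1,i_l}).$$
A step of colour $i$ adds $t_k\zeta_i$ times column $i$ to column $i+1$ in $M$. It adds the same multiple of column $i+1$ to column $i$ in $\widetilde M$. Both matrices have determinant $1$. Comparing factors gives
$$M_k(z)^{-T}=J\widetilde M_k(-z)J,\tag{10}$$
and, for $z>0$, the entrywise bounds
$$|M_k^{-T}|\le\widetilde M_k,\qquad|\widetilde M_k^{-T}|\le M_k.\tag{11}$$
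By (2) and induction, the third row of $M_{4N}(z)$ is
$$\Big(zU_{N-1}(-z),\ \ z\sum_{k<N}b_kU_k(-z),\ \ P_N(-z)\Big).\tag{12}$$

For a solution $(\mu,\alpha,\beta)$ define, on $\mathbb C\setminus(-\infty,0]$,
$$\psi(z)=\Big(\int\frac{d\mu}{z+x},\ \int\frac{d\alpha}{z+x},\ 1\Big)^T,\qquad \widetilde\psi(z)=\Big(1,\ \int\frac{d\beta}{z+y},\ \int\frac{d\mu}{z+y}\Big)^T .$$
Put $\varphi(z)=J\widetilde\psi(-z)$, and let a dot denote the bilinear scalar product. The relation $(x+y)\mu=\alpha\otimes\beta$ gives, as in [BGS, §5],
$$\varphi(z)\cdot\psi(z)=0\qquad(\operatorname{Im}z>0).\tag{13}$$

**Lemma 6.** For every solution, every $z>0$ and every $k$,
$$\psi(z)\in M_k(z)\,[0,\infty)^3,\qquad \widetilde\psi(z)\in\widetilde M_k(z)\,[0,\infty)^3 .$$

*Proof.* Let $r(x)=1/(z+x)$, and extend the pairing and the functionals by integration. Define
$$\xi_n=\langle r,Q_n\rangle,\qquad \chi_0=1,\quad \chi_{n+1}=\langle xr,V_n\rangle,\qquad \omega_n=\alpha(r)-\sum_{k<n}a_k\chi_{k+1}.$$
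Since $xr=1-zr$ and $\langle1,V_n\rangle=1$, we have $\chi_n=\chi_{n+1}+zm_n\xi_n$. Also $\omega_n=\omega_{n+1}+a_n\chi_{n+1}$. By (1) and (2),
$$\xi_n-\xi_{n+1}=\alpha(r)b_n-\langle xr,F_n\rangle=b_n\omega_n-c_n^*\chi_{n+1}=b_n\omega_{n+1}+c_n\chi_{n+1}.$$
Hence $\psi=T_0\cdots T_{n-1}(\xi_n,\omega_n,\chi_n)^T$. We show that the three coordinates are positive.

Put $(f_0,\dots,f_n)=(1,x,\dots,x^{n-1},r)$. The change of basis from $(r,xr,\dots,x^nr)$ to $(f_i)$ has determinant $(-1)^n$. For the monic multiple $\hat q_n$ of $Q_n$ this gives
$$D_n\langle r,\hat q_n\rangle=\det[\langle f_i,y^j\rangle]_{i,j\le n}=(-1)^nD_{n+1}(r\mu).$$
Since $(r\mu,r\alpha,\beta)$ is a Cauchy triple, $\xi_n>0$.

Next, $\langle f,V_n\rangle=f(0)$ for $\deg f\le n$. So $V_n$ is the degree $n$ biorthogonal polynomial in $y$ for $x\mu$, with leading sign $(-1)^n$. The preceding argument, applied to $x\mu$, gives $\chi_{n+1}>0$.

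Finally, $f=r-\sum_{k<n}\chi_{k+1}E_k$ satisfies $\alpha(f)=\omega_n$. By (6), $\langle xf,y^j\rangle=0$ for $j<n$. Replacing $f_n$ by $f$ through row operations, we obtain
$$D_n'\,\omega_n=\det\big[\langle xf_i,1\rangle,\dots,\langle xf_i,y^{n-1}\rangle,\alpha(f_i)\big]_{i=0}^n=(-1)^nH_n(r\mu,r\alpha,\beta)>0 .$$

This proves the first inclusion for $k=4n$. It follows for all $k$, because the cones decrease with $k$. Interchanging $x$ and $y$ exchanges $a_n$ with $b_n$ and $c_n$ with $c_n^*$. Doing this and reversing the order of the coordinates turns $(\psi,M_{4n})$ into $(\widetilde\psi,\widetilde M_{4n})$. This gives the second inclusion. ∎

**Lemma 7.** Fix a colour $h$ and put $\Lambda_k=1+\sum_{l\le k,\ i_l=h}t_l$. Suppose that
$$\sum_{k:\ i_k\ne h}t_k\Lambda_k<\infty.\tag{14}$$
Then columns $h$ and $h+2$ of $M_k$ converge locally uniformly on $\mathbb C$, to limits $u$ and $w$. Columns $h+1$ and $h+2$ of $\widetilde M_k$ converge likewise, to limits $\widetilde u$ and $\widetilde w$. The entries of $u$ and $\widetilde u$ have order at most $1/3$.

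*Proof.* Put $\tau_k=t_k/\Lambda_k^2$ if $i_k=h$, and $\tau_k=t_k\Lambda_k$ otherwise. In the first case $\tau_k\le1/\Lambda_{k-1}-1/\Lambda_k$, so $\tau=\sum\tau_k<\infty$.

Let $|z|\le\rho^3$ with $\rho\ge1$. Then $|M_k(z)|\le M_k(\rho^3)$ entrywise. Conjugation by $\operatorname{diag}(1,\rho,\rho^2)$ turns $M_k(\rho^3)$ into the product in which all three $\zeta_i$ equal $\rho$. Let $n_j(k)$ be the column sums of that product, and put
$$\nu_k=\max\big(n_h(k),\ n_{h+1}(k)/\Lambda_k^2,\ n_{h+2}(k)/\Lambda_k\big).$$
For each of the three colours, the column operation gives $\nu_k\le(1+\rho\tau_k)\nu_{k-1}$. Hence $\nu_k\le e^{\tau\rho}$.

On the disc, column $h$ of $M_k$ is therefore bounded by $\rho^2e^{\tau\rho}$, and column $h+2$ is $O(\Lambda_k)$. Since column $h$ is bounded, column $h+1$ is also $O(\Lambda_k)$. Columns $h$ and $h+2$ change only at steps with $i_k\ne h$, and then by $O(t_k\Lambda_k)$. They converge by (14), and $u$ has order at most $1/3$.

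The proof for $\widetilde M_k$ is the same, with columns $h$ and $h+1$ interchanged. ∎

The nonnegative zeros of a nonzero entire function of order at most $1/3$ form a thin set, since their exponent of convergence is less than $1/2$.

## 5. Proof of Theorem 3

### (ii) implies (i)

Suppose that $\sum t_k=\infty$ and that $(\mu',\alpha',\beta')$ is a different solution, with vectors $\psi'$ and $\widetilde\psi'$.

**Step 1: $\psi\not\equiv\psi'$ and $\widetilde\psi\not\equiv\widetilde\psi'$.**

Suppose that $\psi\equiv\psi'$. By Stieltjes inversion, $\alpha=\alpha'$, and $\mu,\mu'$ have the same $x$-marginal. On $(0,\infty)$ that marginal is $\hat\beta\,d\alpha$, where $\hat\beta(x)=\int d\beta(y)/(x+y)$. Hence $\hat\beta=\widehat{\beta'}$ on $\operatorname{supp}\alpha\setminus\{0\}$.

For $\operatorname{Re}s>0$, the function $s\hat\beta(s^2)=\int(s+y/s)^{-1}d\beta$ has positive real part. So
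$$\frac1{1+s\hat\beta(s^2)}-\frac1{1+s\widehat{\beta'}(s^2)}$$
is bounded and holomorphic in the right half-plane. It vanishes at $\sqrt x$ for every $x\in\operatorname{supp}\alpha\setminus\{0\}$. Thickness says precisely that these points violate the Blaschke condition, so the function vanishes identically. Thus $\beta=\beta'$. Then $\mu=\mu'$, because they agree away from the origin and have the same mass. This is a contradiction.

The argument for $\widetilde\psi$ uses the thickness of $\operatorname{supp}\beta$ in the same way.

**Step 2: condition (14) holds for some colour.**

By Step 1 and analyticity, there is $z>0$ with $\psi(z)\ne\psi'(z)$ and $\widetilde\psi(z)\ne\widetilde\psi'(z)$. Fix this $z$. Let $\sigma_j(k)$ and $\widetilde\sigma_j(k)$ be the column sums of $M_k(z)$ and $\widetilde M_k(z)$. They are at least $1$ and nondecreasing in $k$.

Normalize nonnegative vectors to have coordinate sum $1$, and measure distances in the maximum norm. The normalized columns of $M_k$ are the vertices of a triangle. By Lemma 6 it contains the normalizations of $\psi(z)$ and $\psi'(z)$, which are distinct. The same holds for $\widetilde M_k$. So both triangles have diameter at least $2\delta$, where $\delta>0$ is independent of $k$.

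For normalized vectors $f,g$ we have $f_i-g_i=\sum_j(f_ig_j-f_jg_i)$, and hence $\|f-g\|_\infty\le\|f\times g\|_1$. The cross product of two columns of $M_k$ is, up to sign, the remaining column of $M_k^{-T}$. By (11), for $\{i,j,l\}=\{1,2,3\}$:

- the side of the first triangle opposite vertex $i$ has length at most $\widetilde\sigma_i/(\sigma_j\sigma_l)$;
- the side of the second triangle opposite vertex $j$ has length at most $\sigma_j/(\widetilde\sigma_i\widetilde\sigma_l)$.

By the triangle inequality, each triangle has at least two sides of length at least $\delta$. We can therefore choose $i\ne j$ so that both sides above have length at least $\delta$. Then
$$\widetilde\sigma_i\ge\delta\,\sigma_j\sigma_l\ge\delta^2\,\widetilde\sigma_i\widetilde\sigma_l\sigma_l,\qquad\text{so}\qquad \sigma_l(k)\,\widetilde\sigma_l(k)\le\delta^{-2}.$$
Some index $l$ occurs for infinitely many $k$. By monotonicity, $\sigma_l$ and $\widetilde\sigma_l$ are bounded.

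Put $h=l+1$ and $c=\min(1,z)$. The steps of colour $h$ give $\sigma_{h+1}(k)\ge c\Lambda_k$ and $\widetilde\sigma_h(k)\ge c\Lambda_k$. Consequently a step of colour $h+1$ increases $\sigma_l$ by at least $c^2t_k\Lambda_k$. A step of colour $h+2$ increases $\widetilde\sigma_l$ by at least $c^2t_k\Lambda_k$. This proves (14).

**Step 3: one of the supports is thin.**

Since $\sum t_k=\infty$, condition (14) forces $\Lambda_k\to\infty$. Let $u,w,\widetilde u,\widetilde w$ be as in Lemma 7. They are nonzero for $z>0$.

Column $h+1$ of $M_k$ is its initial value plus $\zeta_h$ times a weighted sum of earlier values of column $h$, with total weight $\Lambda_k-1$. After division by $\Lambda_k$ it therefore tends to $\zeta_hu$. So for every $z>0$, the three normalized columns tend to the normalizations of $u,u,w$. Lemma 6 gives $\det(\psi,u,w)=0$. In the same way $\det(\widetilde\psi,\widetilde u,\widetilde w)=0$. Both identities extend analytically to $\mathbb C\setminus(-\infty,0]$.

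By (10), columns $h+1$ and $h+2$ of $M_k^{-T}$ converge to $u^\circ(z)=\pm J\widetilde u(-z)$ and $w^\circ(z)=\pm J\widetilde w(-z)$. Hence $\det(\varphi,u^\circ,w^\circ)=0$ for $\operatorname{Im}z>0$. Passing to the limit in $M_k^{-1}M_k=1$ gives
$$u\cdot u^\circ=u\cdot w^\circ=w\cdot u^\circ=0,\qquad w\cdot w^\circ=1 .$$
In particular $u,w$ are independent wherever $u\ne0$, and $u^\circ,w^\circ$ are independent wherever $u^\circ\ne0$. Outside a discrete subset of the upper half-plane we thus have
$$\psi\in(\psi\cdot w^\circ)\,w+\mathbb Cu,\qquad \varphi\in(\varphi\cdot w)\,w^\circ+\mathbb Cu^\circ .$$
Now (13) becomes $(\psi\cdot w^\circ)(\varphi\cdot w)=0$, so one of these two analytic factors vanishes identically.

If the first vanishes, then $\psi$ is proportional to $u$, and
$$\int\frac{d\alpha(x)}{z+x}=\frac{u_2(z)}{u_3(z)},\qquad u_3\not\equiv0 .$$
By Stieltjes inversion, $\operatorname{supp}\alpha$ lies in the zero set of $u_3(-x)$, which is thin by Lemma 7. If the second vanishes, the same argument with $\widetilde u$ shows that $\operatorname{supp}\beta$ is thin. Either conclusion contradicts the hypothesis. This proves (i).

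### (i) implies (iii) and (iv)

Every weak limit point of (9) is a solution, so by determinacy the whole sequence converges to $(\mu,\alpha,\beta)$. Since $\alpha^{(N)}$ and $\beta^{(N)}$ are carried by the zeros of $p_N$ and $q_N$, this gives (iv).

The integrand in (4) has degree less than $N$ in $x$, so $\nu$ may be replaced there by $\nu^{(N)}$. The approximant therefore equals $\int d\nu^{(N)}/(z-x)$. Weak convergence and Montel's theorem give (iii).

### If (ii) fails, so do (i), (iii) and (iv)

If $\sum t_k<\infty$, then (14) holds for $h=3$. By Lemma 7 and (12), $P_N$ converges locally uniformly to an entire function $P_\infty$ of order at most $1/3$, with $P_\infty(0)=1$. By symmetry the same holds for $Q_N$.

Every limit point of zeros of $P_N$ lies in the thin set $\{x\ge0:P_\infty(x)=0\}$, so (iv) fails. Any weak limit point of (9) is a solution whose measure $\alpha'$ is carried by this thin set. Thus $\alpha'\ne\alpha$, and (i) fails. Along the corresponding subsequence, the approximants for $\alpha$ converge to the Markov function of $\alpha'$, so (iii) fails.

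### The case $\kappa=0$

Clearly (v) implies (ii). Conversely, suppose that $\sum m_n<\infty$, and put $\lambda=1/\sum m_n$. Replace $I_{00}$ by $I_{00}-\lambda$. This leaves (1), $D_n'$, $D_n''$ and $H_n$ unchanged.

The $(0,0)$ entry of the inverse of $[I_{ij}]_{i,j<n}$ is $\sum_{k<n}p_k(0)q_k(0)$. So $D_n$ is multiplied by $1-\lambda\sum_{k<n}m_k>0$. By Theorem 2 the new data have a solution. Adding $\lambda\delta_{(0,0)}$ to its first component gives a solution of the original problem with an atom at the origin. Hence (i) fails. ∎

## 6. Proof of Theorem 4

### Part 1

Suppose that $\sum(m_n+a_n+b_n)<\infty$. Replacing $(\alpha,\beta)$ by $(\alpha/\alpha_0,\alpha_0\beta)$ affects the convergence of none of the series, so assume $\alpha_0=1$. By the arithmetic–geometric mean inequality, the numbers
$$g_k=(m_km_{k+1}a_k^2b_k^2)^{1/6}$$
are summable.

In the expansion of $(\mathcal X^{2n})_{00}$ keep only the path $0,1,\dots,n,\dots,1,0$. By (7) and $c_k<a_kb_k$,
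$$\alpha_{2n-1}\beta_0\ge I_{2n,0}=\frac{(\mathcal X^{2n})_{00}}{m_0}\ge\frac1{m_0}\prod_{k<n}g_k^{-6}.$$
Thus $\alpha_{2n-1}^{-1/(6n)}\le C(g_0\cdots g_{n-1})^{1/n}$. The right side is summable by Carleman's inequality, $\sum_n(g_0\cdots g_{n-1})^{1/n}\le e\sum_k g_k$.

In particular $\alpha_{2n-1}\ge1$ for large $n$. Since $\alpha_j^{1/j}$ is nondecreasing, for such $n$ we have
$$\alpha_{2n}^{-1/(6n)}\le\alpha_{2n-1}^{-1/(6n-3)}\le\alpha_{2n-1}^{-1/(6n)}.$$
Hence $\sum\alpha_j^{-1/(3j)}<\infty$. By symmetry $\sum\beta_j^{-1/(3j)}<\infty$. This proves part 1.

### Densities with vanishing moments

Parts 2 and 3 use a classical contour argument. Let $F$ be bounded and holomorphic on $\mathbb C\setminus(-\infty,0]$, real on $(0,\infty)$, and continuous up to each side of $(-\infty,0)$. Suppose that it decays uniformly faster than every power at infinity. Put $\varrho(x)=-\pi^{-1}\operatorname{Im}F(-x+i0)$. Integration over a keyhole contour gives
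$$F(z)=\int_0^\infty\frac{\varrho(x)\,dx}{z+x},\qquad \int_0^\infty x^n\varrho(x)\,dx=0\quad(n\ge0).\tag{15}$$

### Part 2

Here $\alpha_n=\gamma^{-1}\Gamma((n+s+1)/\gamma)$, so $\alpha_n^{-1/(3n)}\asymp n^{-1/(3\gamma)}$. For $\gamma\ge1/3$, part 1 and Theorem 3 apply.

Let $\gamma<1/3$. Put $c=2/\cos(3\pi\gamma/2)$, choose an integer $d\ge(s+1)/\gamma$, and set
$$\Psi(t)=e^{-t}\sum_{j<d}\frac{t^j}{j!}=1+O(t^d),\qquad F(z)=\Psi(cz^\gamma).$$
Then (15) holds with
$$\varrho(x)=\frac{\Psi(ce^{-i\pi\gamma}x^\gamma)-\Psi(ce^{i\pi\gamma}x^\gamma)}{2\pi i},$$
which is $O(x^{s+1})$ at $0$. Letting $z\downarrow0$ in (15) gives $\int\varrho(x)\,dx/x=1$. So for every polynomial $p$,
$$p(0)=\int p\,g\,d\alpha,\qquad g(x)=\varrho(x)\,x^{-1-s}e^{x^\gamma}.$$

The function $g$ extends holomorphically to $\operatorname{Re}x>0$ and is bounded near $0$. In that half-plane $\operatorname{Re}(ce^{\pm i\pi\gamma}x^\gamma)\ge2|x|^\gamma$. Hence $g=O(|x|^Ce^{-|x|^\gamma})$ at infinity, and $g$ belongs to the Hardy space $H^2$ of the half-plane. By the Paley–Wiener theorem, $g(x)=\int_0^\infty e^{-tx}v(t)\,dt$ with $v\in L^2(0,\infty)$.

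Since $1/(x+y)=\int_0^\infty e^{-t(x+y)}dt$, the Cauchy–Schwarz inequality gives, for real $p$,
$$p(0)^2\le\|v\|_2^2\int_0^\infty\Big(\int e^{-tx}p(x)\,d\alpha(x)\Big)^2dt=\|v\|_2^2\,\langle p,p\rangle .$$
Fubini's theorem applies because $\langle|p|,|p|\rangle<\infty$.

Take $p=U_n$. As $\alpha=\beta$, we have $P_k=Q_k$, and so $U_n(0)=\langle U_n,U_n\rangle=\sum_{k\le n}m_k$. Therefore $\sum m_k\le\|v\|_2^2$. Condition (v) fails, and by Theorem 3 so do (i)–(iv).

### Part 3

The condition $\sum\beta_n^{-1/(3n)}=\infty$ holds because $\gamma\ge1/3$.

Since $\operatorname{supp}\alpha$ is thin, there is a Blaschke product $\mathcal B$ in the right half-plane with zeros $\sqrt x$, $x\in\operatorname{supp}\alpha\setminus\{0\}$. We take it real on the positive axis. Its zeros accumulate only at $0$ or $\infty$, so it is continuous up to the imaginary axis away from $0$. Apply (15) to
$$F(z)=\mathcal B(\sqrt z)\exp\big(-z^\gamma/\cos\pi\gamma\big).$$
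Then $\varrho\not\equiv0$ and $|\varrho(y)|\le e^{-y^\gamma}/\pi$. So $d\beta'=d\beta+\varrho\,dy$ is a positive measure, different from $\beta$, with the same moments.

Because $F$ vanishes $\alpha$-almost everywhere, the pairs $(\alpha,\beta)$ and $(\alpha,\beta')$ have the same bimoments $I_{i0}$. The relation $I_{i,j+1}=\alpha_i\beta_j-I_{i+1,j}$ then shows that all their bimoments agree. The triple is therefore indeterminate. ∎
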